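\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\mutation}[1]{\stackrel{#1}{\rule[.5ex]{2em}{0.5pt}}}

\begin{document}

\title{Uncomputably long mutation cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that quiver mutations can run any reversible counter machine, in such a way that the only cycles in the mutation graph are those caused by commuting mutations and by periodic computations.
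Consequently, there is an $n$ for which no algorithm decides whether all mutation cycles in the class of an $n$-vertex quiver can be paved by cycles of length~$4$.
For the same~$n$, the length of a mutation cycle that cannot be paved by shorter ones has no computable bound in terms of the number of arrows of the initial quiver.
We also obtain a single $Y$-system for which periodicity of tropical orbits is undecidable.
\end{abstract}

\maketitle

\section{Introduction}

The quivers in a mutation class form the vertices of its \emph{mutation graph}, with an edge for each single mutation.
Closed walks in this graph produce automorphisms of cluster algebras, and iterating them produces the $T$-systems and $Y$-systems of the theory.
Following S.~Fomin and S.~Neville~\cite{FN}, we call a closed walk
\[
Q=Q^{(0)}\mutation{i_1}Q^{(1)}\mutation{i_2}\cdots\mutation{i_\ell}Q^{(\ell)}=Q
\]
a \emph{mutation cycle} if no two cyclically consecutive labels are equal.
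The simplest mutation cycles are the \emph{squares}, which express that mutations at two non-adjacent vertices commute.
A cycle is a new relation among mutations when it cannot be paved by shorter cycles.

Known sources of mutation cycles include
\begin{itemize}
\item the periodic quivers of A.~Fordy and B.~R.~Marsh~\cite{FM}, and the bipartite quivers related to Zamolodchikov periodicity~\cite{GP,Keller};
\item the cycles of length $n+4k$ on $n$ vertices constructed in~\cite{FN}, which cannot be paved by cycles of length $\le 4k$, and which Y.~Li and H.~Zhu~\cite{LZ} proved to be the only simple cycles in their mutation graphs;
\item the cycles that T.~Ervin and S.~Neville~\cite{EN} obtained from reddening sequences.
\end{itemize}
The cycles from~\cite{FN} show that the number of vertices does not bound the length of a relation.
Still, the length of each of them is at most the number of arrows in its initial quiver.
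This leaves room for a general bound in terms of the size of the quiver, and for an algorithm that finds all relations in a given mutation class.

In this paper, we prove that neither exists, even when the number of vertices is fixed.

\begin{theorem}
\label{thm:main}
There exist an integer $n$ and skew-symmetric integer $n\times n$ matrices $B'$ and~$B''$, with $B''$ supported on one row and the corresponding column, that have the following properties.
For $m\ge0$, let $Q^{[m]}$ be the quiver with exchange matrix $B'+mB''$.
Then for each $m$, exactly one of the following holds:
\begin{itemize}
\item[\rm(a)] every mutation cycle in the mutation class of $Q^{[m]}$ can be paved by squares;
\item[\rm(b)] $Q^{[m]}$ lies on a simple mutation cycle, of some length $\lambda(m)>4$, that cannot be paved by shorter mutation cycles.
\end{itemize}
No algorithm decides, given $m$, which case occurs.
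Furthermore, for every computable function~$F$, there are infinitely many $m$ in case {\rm(b)} with $\lambda(m)>F(m)$.
\end{theorem}

Note that $Q^{[m]}$ has $O(m)$ arrows. Thus, for example, there are $n$-vertex quivers lying on cycles that cannot be paved by shorter ones and whose length exceeds the Ackermann function of the number of arrows.

Theorem~\ref{thm:main} comes from an exact simulation.
A \emph{counter system} is a bijection $T$ of a set $C\subset\ZZ_{\ge0}^d$ such that the vectors $T(c)-c$ and $T^{-1}(c)-c$ depend only on which coordinates of $c$ vanish.
The next statement summarizes Theorems~\ref{thm:construction}, \ref{thm:distinct}, and~\ref{thm:paving}.

\begin{theorem}
\label{thm:simulation}
For every counter system $(C,T)$, there are quivers $Q(c)$, $c\in C$, on a common vertex set $V_0\sqcup V_1\sqcup\{*\}$, which agree on $V_0\sqcup V_1$ and satisfy the following.
\begin{itemize}
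\item Mutating at all vertices of $V_0$, $V_1$, $V_0$, $V_1$, in this order, transforms $Q(c)$ into $Q(T^4c)$. The quivers $Q(c)$ and $Q(c')$ are mutation equivalent if and only if $c$ and $c'$ lie in the same orbit of~$T^4$.
\item If the orbit of $c$ is infinite, then every mutation cycle in the class of $Q(c)$ can be paved by squares.
\item If the orbit of $c$ is finite, then repeating these mutations until the first return to $Q(c)$ gives a simple mutation cycle that cannot be paved by shorter ones. Modulo squares, every closed walk at $Q(c)$ is a power of this cycle.
\end{itemize}
\end{theorem}

Two further consequences appear at the end of the paper.
The quiver on $V_0\sqcup V_1$ is bipartite and recurrent in the sense of~\cite{GP}, so it defines a $Y$-system of the kind studied in connection with Zamolodchikov's conjecture.
For a suitable choice of this quiver, periodicity of an orbit of the tropical $Y$-system is undecidable (Corollary~\ref{cor:Y}).
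It is also undecidable whether the group of cluster automorphisms of a cluster algebra of rank $n$ is finite (Corollary~\ref{cor:aut}).

\medskip

The proof has two parts.
First, we build a quiver in which alternating mutations compute a prescribed piecewise linear recurrence on the arrows at the vertex~$*$.
The building block is a group of three vertices carrying the Pythagorean triple $(3,4,5)$.
Second, we show that no other sequence of mutations leads back to the initial quiver.
The forks of~\cite{Warkentin} and the exit criterion of~\cite[Section~6]{FN} are not available here, since our quivers have missing arrows and may contain vortices.
Instead of tracking arrow multiplicities, we use gradings and a minimum principle.

Several ingredients are borrowed.
That general piecewise linear maps can compute is well known, see~\cite{KCG,SS}; the difficulty here is to realize such maps by mutations.
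Second-order recurrences are a standard source of reversible dynamics~\cite{TM}, and the counter system that we use follows \cite{Bennett,KO,Morita}.
The inequality behind our minimum principle is modeled on the degree estimate in~\cite[Section~9]{FN}.
Computational hardness of questions about quiver mutations was studied by D.~Soukup~\cite{Soukup}, who used sets of commuting mutations to prove NP-hardness results for quivers with frozen vertices, and who discussed the possibility of undecidability.

We point out two limitations.
The number $n$ given by the proof is large, and we have not tried to reduce it.
Also, all our mutation graphs contain squares.
We do not know whether one can decide if a given quiver lies on any mutation cycle at all.

Throughout, quivers are labeled and have no frozen vertices.
In particular, mutations at $*$ are allowed, although our long cycles never use them.

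\medskip

Sections~\ref{sec:mutations}--\ref{sec:counters} contain background on mutations and on counter systems.
The quivers $Q(c)$ are constructed in Section~\ref{sec:construction}, and the resulting cycles are shown to be simple in Section~\ref{sec:distinct}.
Section~\ref{sec:gradings} develops the minimum principle, which is applied in Section~\ref{sec:paving} to find all mutation cycles.
Theorem~\ref{thm:main} is deduced in Section~\ref{sec:undecidability}.
Section~\ref{sec:aut} treats cluster automorphisms.

\section{Mutations and squares}
\label{sec:mutations}

This section fixes our terminology. See~\cite{FWZ} for general background.

\begin{definition}
We identify a \emph{quiver} $Q$ with its skew-symmetric integer matrix $B(Q)=(b_{ij})$, where $b_{ij}>0$ means that there are $b_{ij}$ arrows from $i$ to~$j$.
The \emph{mutation} at a vertex $k$ changes the signs in row $k$ and column~$k$, and replaces every other entry $b_{ij}$ by
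\begin{equation}
\label{eq:mutation}
b_{ij}+\tfrac12\bigl(b_{ik}|b_{kj}|+|b_{ik}|b_{kj}\bigr).
\end{equation}
We call $Q$ \emph{even} if all $b_{ij}$ are even.
\end{definition}

\begin{lemma}
\label{lem:mod4}
Mutations of an even quiver preserve every entry $b_{ij}$ modulo~$4$.
\end{lemma}

\begin{proof}
The term added in \eqref{eq:mutation} is $0$ or $\pm b_{ik}b_{kj}$, and $-b\equiv b \pmod 4$ for even~$b$.
\end{proof}

\begin{definition}
A \emph{walk} is a quiver together with a sequence of vertices $i_1\cdots i_\ell$ at which we mutate, from left to right.
We write $\pi\pi'$ for the concatenation of walks and $\pi^{-1}$ for the reverse of a walk.
A mutation cycle is \emph{simple} if the quivers $Q^{(0)},\dots,Q^{(\ell-1)}$ on it are distinct.
\end{definition}

If $i\ne j$ and $b_{ij}=0$, then mutation at $i$ does not change row~$j$, and vice versa.
Hence the two mutations commute, and the walk $ijij$ is closed. We call it a \emph{square}.

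\begin{definition}
Two walks from the same quiver are \emph{homotopic} if they are related by a sequence of moves of the following kinds:
\begin{itemize}
\item insert or delete a pair of equal consecutive letters;
\item replace $ij$ by $ji$, provided that $b_{ij}=0$ in the quiver to which these letters are applied.
\end{itemize}
A walk is \emph{geodesic} if it is not homotopic to a shorter one. It is \emph{null-homotopic} if it is homotopic to the empty walk.
\end{definition}

\begin{definition}
A closed walk is \emph{paved} by a collection of mutation cycles if it becomes contractible after a disk is attached to the mutation graph along each cycle in the collection.
\end{definition}

Thus a closed walk is null-homotopic if and only if it can be paved by squares.
A closed walk paved by null-homotopic cycles is itself null-homotopic.

\section{Counter systems}
\label{sec:counters}

In this section, we recall why counter systems have undecidable periodicity, and we rewrite them as piecewise linear recurrences.

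\begin{example}
Let $C$ consist of the vectors $(x,y,1,0)$ and $(x,y,0,1)$ with $x,y\ge0$.
On vectors of the first kind, let $T$ move a unit from $x$ to $y$, and on vectors of the second kind, from $y$ to~$x$.
When this is impossible, let $T$ swap the last two coordinates.
Then $(C,T)$ is a counter system, with orbits of size $2(x+y+1)$.
\end{example}

The next result is essentially known. Its proof combines the history recording of~\cite{Bennett,Morita} with the time reversal of~\cite{KO}. We include it because we need this particular format.

\begin{proposition}
\label{pr:universal}
There exist a counter system $(C,T)$ and elements $c(m)\in C$, $m\ge 0$, such that $c(m)$ and $T^{-1}c(m)$ are affine functions of~$m$, and no algorithm decides, given~$m$, whether the orbit of $c(m)$ is finite.
\end{proposition}

\begin{proof}
A Minsky machine is a finite directed graph of states, acting on a vector of counters $x\in\ZZ_{\ge0}^k$.
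Each edge carries one of three instructions: add $1$ to $x_i$; subtract $1$ from $x_i$ (allowed if $x_i>0$); or do nothing (allowed if $x_i=0$).
In any configuration, at most one outgoing edge is allowed, and the machine halts if there is none.
By~\cite[Chapters 11 and~14]{Minsky}, there is such a machine for which it is undecidable whether the run from $x=(m,0,\dots,0)$ halts.
We may assume that no edge enters the start state.

Number the edges $0,\dots,E-1$.
Add two counters $h,h'$, both initially~$0$.
For every state~$v$, add states $v_0,\dots,v_{E-1}$. For every edge $j\colon u\to v$, add a state~$r_j$.
Replace the old edges by the following rules:
\[
\begin{array}{lll}
\text{rule} & \text{allowed if} & \text{action}\\ \hline
u\to r_j & \text{edge $j$ is allowed} & \text{the instruction of edge $j$}\\
r_j\to r_j & h>0 & h\mapsto h-1,\ h'\mapsto h'+1\\
r_j\to v_j & h=0 & \text{none}\\
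v_i\to v_{i-1}\ (i\ge1) & \text{always} & h\mapsto h+1\\
v_0\to v_{E-1} & h'>0 & h\mapsto h+1,\ h'\mapsto h'-1\\
v_0\to v & h'=0 & \text{none}
\end{array}
\]
These rules carry out the old step $j$, replace $h$ by $Eh+j$, and return $h'$ to~$0$.
So the new machine halts on the same inputs as the old one.

Let $\mathcal R$ be the set of configurations that occur in its runs on the inputs $m\ge0$.
For an element of~$\mathcal R$, the state and the set of vanishing counters determine the next rule, if any.
They also determine the previous rule.
Indeed, $r_j$ was entered from $u$ if $h'=0$, and from $r_j$ otherwise.
The state $v_i$ was entered from $r_i$ if $h=0$, and from $v_{(i+1)\bmod E}$ otherwise.
An old state $v$ was entered from~$v_0$, unless it is the start state, which occurs only at the beginning of a run.
It follows that every non-initial element of $\mathcal R$ has a unique predecessor in~$\mathcal R$, and that no run repeats a configuration.

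Let $C=\mathcal R\times\{+,-\}$.
Define $T$ to pass to the successor when the sign is $+$, and to the predecessor when the sign is~$-$. If the required configuration does not exist, then $T$ changes the sign instead.
This is a bijection of~$C$.
Encoding the pair (state, sign) by a standard basis vector turns $(C,T)$ into a counter system.
Let $c(m)$ be the initial configuration with sign~$+$. Then $T^{-1}c(m)$ is the same configuration with sign~$-$, and the orbit of $c(m)$ is finite if and only if the run halts.
\end{proof}

For $t\in\ZZ$, set $s_t=1$ if $t\equiv0,1\pmod 4$ and $s_t=-1$ otherwise. Thus $s_{t+2}=-s_t$.

\begin{definition}
A map $f\colon\ZZ^D\to\ZZ^D$ is \emph{balanced} if it is given in the form
\begin{equation}
\label{eq:balanced}
f(q)=\sum_{\nu=1}^r|\ell_\nu(q)|\,p_\nu,
\qquad\text{where}\quad
\sum_{\nu=1}^r\ell_\nu(q)\,p_\nu=0\ \text{ for all $q$.}
\end{equation}
Here $p_\nu\in\ZZ^D$, and the $\ell_\nu$ are affine functions with integer coefficients.
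A \emph{trajectory} of $f$ is a sequence $(q_t)_{t\in\ZZ}$ in $\ZZ^D$ satisfying
\begin{equation}
\label{eq:trajectory}
q_{t+1}=q_{t-1}+2s_{t+1}f(q_t).
\end{equation}
\end{definition}

\begin{lemma}
\label{lem:recurrence}
Let $(C,T)$ be a counter system in $\ZZ^d$, and let $e_0,\dots,e_3$ be the standard basis of~$\ZZ^4$.
There is a balanced map $f$ on $\ZZ^{d+4}$, with all coordinate functions among the~$\ell_\nu$, such that for every $c\in C$, the sequence
\begin{equation}
\label{eq:qt}
q_t=4\,(T^tc,\ e_{t\bmod 4})
\end{equation}
is a trajectory of~$f$.
\end{lemma}

\begin{proof}
Let $Z_t\subset\{1,\dots,d+4\}$ be the set of vanishing coordinates of~$q_t$.
This set determines both $t\bmod 4$ and $T^{t+1}c-T^{t-1}c$.
Hence there is a function $\delta$ from subsets of $\{1,\dots,d+4\}$ to $\ZZ^{d+4}$, independent of $c$ and~$t$, such that $q_{t+1}-q_{t-1}=4s_{t+1}\delta(Z_t)$.
By M\"obius inversion, $\delta(Z)=\sum_{S\subset Z}p_S$ for some integer vectors~$p_S$.
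Write $q(S)$ for the sum of the coordinates of $q$ indexed by~$S$, and set
\[
f(q)=\sum_S\bigl(|q(S)+1|+|q(S)-1|-2|q(S)|\bigr)\,p_S.
\]
This map is balanced.
The coefficient of $p_S$ equals $2$ if $q(S)=0$, and it vanishes otherwise.
Since $q_t\ge0$, we have $q_t(S)=0$ if and only if $S\subset Z_t$.
Therefore $f(q_t)=2\delta(Z_t)$, which gives~\eqref{eq:trajectory}.
\end{proof}

\section{The construction}
\label{sec:construction}

In this section, we realize the recurrence~\eqref{eq:trajectory} by quiver mutations.
Fix a balanced map~$f$. Adding zero terms to~\eqref{eq:balanced}, we may assume that $r$ is a positive multiple of~$8$.

Let $V$ be a set of size $3r+2$, consisting of $r$ triples and two further elements $u,u'$.
Let $V_0$ and $V_1$ be two copies of~$V$, called \emph{layers}, and write $V_t=V_{t\bmod2}$ for $t\in\ZZ$.

\begin{theorem}
\label{thm:construction}
For every trajectory $(q_t)$ of~$f$, the quivers $Q_t$ on $V_0\sqcup V_1\sqcup\{*\}$ given by Definition~\ref{def:Qt} below are even.
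Mutating $Q_t$ once at each vertex of~$V_t$, in any order, yields~$Q_{t+1}$.
\end{theorem}

Assign signs $\eps_i$ to the elements of~$V$: each triple receives the signs $(1,1,-1)$, while $\eps_u=1$ and $\eps_{u'}=-1$.
Equip $\ZZ^V$ with the form $\ip xy=\sum_i\eps_ix_iy_i$.
On a single triple, the vectors
\[
\alpha=(3,4,5),\qquad \beta=(4,3,5),\qquad \omega=(5,5,7)
\]
satisfy
\begin{equation}
\label{eq:gram}
\ip\alpha\alpha=\ip\beta\beta=\ip\alpha\omega=\ip\beta\omega=0,\qquad
\ip\alpha\beta=-1,\qquad \ip\omega\omega=1.
\end{equation}
The number $R=\sum_{\nu=1}^r121^{\nu-1}$ is divisible by~$8$.
So $\rho=R/4-1$ and $\rho'=R/4+1$ are odd. They satisfy $\rho'^2-\rho^2=R$ and $\rho^2>50R$.
For $q\in\ZZ^D$, define vectors $w$, $z(q)$, $Lq$, $Pq$ in $\ZZ^V$ as follows:
\[
\begin{array}{c|c|c}
 & \text{on the $\nu$th triple} & \text{on }(u,u')\\ \hline
w & 11^{\nu-1}\,\omega & (\rho,\rho')\\
z(q) & \ell_\nu(q)\,\alpha & (\rho',\rho)\\
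Lq & (\ell_\nu(q)-\ell_\nu(0))\,\alpha & (0,0)\\
Pq & (p_\nu\cdot q)\,\beta & (0,0)
\end{array}
\]
Here the dot is the ordinary scalar product.
Thus $L$ and $P$ are integer matrices, the entries of $w$ are positive and odd, and
\begin{equation}
\label{eq:affine}
z(q+q')=z(q)+Lq'.
\end{equation}

\begin{lemma}
\label{lem:subsums}
For $I\subset V$, we have $\sum_{i\in I}\eps_iw_i^2=0$ if and only if $I=\varnothing$ or $I=V$.
\end{lemma}

\begin{proof}
For $I=V$, the sum is $R+\rho^2-\rho'^2=0$.
In general, the $\nu$th triple contributes $121^{\nu-1}\kappa_\nu$, where $\kappa_\nu=0$ if $I$ misses this triple, and $\kappa_\nu\in\{1,25,50,-24,-49\}$ otherwise.
Suppose that the sum vanishes.
Since $\rho'^2>\rho^2>50R$, the set $I$ contains both or neither of $u,u'$.
Passing to the complement if necessary, we may assume that it contains neither.
Then $\sum_\nu121^{\nu-1}\kappa_\nu=0$ with $|\kappa_\nu|<121$, so all $\kappa_\nu$ vanish and $I=\varnothing$.
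\end{proof}

For an integer $K\equiv2\pmod4$, consider the symmetric matrix
\begin{equation}
\label{eq:Y}
Y=K\,ww^{\mathsf T}-4\,(LP^{\mathsf T}+PL^{\mathsf T}).
\end{equation}
All its entries are congruent to $2$ modulo~$4$.
We fix $K$ so large that
\begin{align}
\label{eq:K1}
Y_{ij}&>4w_i &&\text{for all $i,j\in V$;}\\
\label{eq:K2}
\Bigl|\sum_{i\in I}\eps_iY_{ij}Y_{ij'}\Bigr|&>4w_{j'} &&\text{for all $j,j'\in V$ and $\varnothing\ne I\subsetneq V$.}
\end{align}
This is possible because the sum in~\eqref{eq:K2} is a quadratic polynomial in $K$ whose leading coefficient $w_jw_{j'}\sum_{i\in I}\eps_iw_i^2$ is nonzero by Lemma~\ref{lem:subsums}.

\begin{definition}
\label{def:Qt}
Given a trajectory $(q_t)$, the quiver $Q_t$ has no arrows within either layer. For $i\in V_t$ and $j\in V_{t+1}$, its entries are
\begin{equation}
\label{eq:Qt}
b_{ij}=\eps_i\eps_jY_{ij},\qquad
b_{*i}=2s_t\,\eps_i\,z_i(q_t),\qquad
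b_{*j}=2s_{t+1}\,\eps_j\,z_j(q_{t-1}).
\end{equation}
\end{definition}

The proof of Theorem~\ref{thm:construction} rests on two lemmas.
We write $y_j$ for the $j$th column of~$Y$, and $|z(q)|$ for the vector of absolute values of the entries of~$z(q)$.

\begin{lemma}
\label{lem:isotropic}
For all $j,j'\in V$ and $q\in\ZZ^D$, we have
\[
\ip{y_j}{y_{j'}}=\ip{w}{y_j}=\ip{z(q)}{y_j}=\ip{z(q)}{w}=0,
\qquad
\ip{|z(q)|}{y_j}=4\,(Lf(q))_j.
\]
\end{lemma}

\begin{proof}
Let $U$ be the span of $w$ and the images of $L$ and~$P$.
By~\eqref{eq:Y},
\begin{equation}
\label{eq:column}
y_j=Kw_j\,w-4L(P^{\mathsf T}e_j)-4P(L^{\mathsf T}e_j)\in U,
\end{equation}
where $e_j$ is the $j$th basis vector of $\ZZ^V$.
By~\eqref{eq:gram}, both $z(q)$ and $|z(q)|$ are orthogonal to $w$ and to the image of~$L$. Moreover,
\[
\ip{z(q)}{Pq'}=-\sum_\nu\ell_\nu(q)\,p_\nu\cdot q'=0,
\qquad
\ip{|z(q)|}{Pq'}=-f(q)\cdot q'.
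\]
Thus $z(q)$ is orthogonal to~$U$, and \eqref{eq:column} gives the formula for $\ip{|z(q)|}{y_j}$.

It remains to check that the form vanishes on~$U$.
The vector $Lq=z(q)-z(0)$ is orthogonal to~$U$.
The image of $P$ is orthogonal to itself and to $w$ by~\eqref{eq:gram}.
Finally, $\ip ww=0$ by Lemma~\ref{lem:subsums}.
\end{proof}

Mutations of $Q_t$ at vertices of $V_t$ commute.
For $I\subset V_t$, let $Q_{t,I}$ be the result of mutating $Q_t$ once at each vertex of~$I$.

\begin{lemma}
\label{lem:partial}
In $Q_{t,I}$, the row of a vertex $i\in V_t$ is its row in $Q_t$ if $i\notin I$, and the negative of that row if $i\in I$.
For $j,j'\in V_{t+1}$, we have
\begin{equation}
\label{eq:partial}
b_{jj'}(Q_{t,I})=\frac{\eps_{j'}-\eps_j}{2}\sum_{i\in I}\eps_iY_{ij}Y_{ij'}.
\end{equation}
\end{lemma}

\begin{proof}
The first claim holds because the vertices of $V_t$ are pairwise non-adjacent.
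Consequently, the contributions of the vertices $i\in I$ to $b_{jj'}$ can all be computed in~$Q_t$. Substituting \eqref{eq:Qt} into~\eqref{eq:mutation} gives~\eqref{eq:partial}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
The entries~\eqref{eq:Qt} are even. Let us compare $Q_{t,V_t}$ with~$Q_{t+1}$.
The rows indexed by $V_t$ agree, by Lemma~\ref{lem:partial}, the symmetry of~$Y$, and the identity $s_{t+2}=-s_t$.
There are no arrows within $V_{t+1}$, by \eqref{eq:partial} and the identity $\ip{y_j}{y_{j'}}=0$.
For $j\in V_{t+1}$, the entry $b_{*j}$ has increased by
\[
\frac12\sum_{i\in V_t}\bigl(b_{*i}|b_{ij}|+|b_{*i}|b_{ij}\bigr)
=s_t\ip{z(q_t)}{y_j}+\eps_j\ip{|z(q_t)|}{y_j}
=4\eps_j\,(Lf(q_t))_j.
\]
By \eqref{eq:affine} and~\eqref{eq:trajectory}, its new value is
\[
2s_{t+1}\eps_j\,z_j\bigl(q_{t-1}+2s_{t+1}f(q_t)\bigr)=2s_{t+1}\eps_j\,z_j(q_{t+1}),
\]
as required.
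\end{proof}

The following terminology is adapted from the bipartite belt of~\cite{FZ4}.

\begin{definition}
\label{def:belt}
The \emph{belt} is the graph whose vertices are the \emph{positions} $(t,I)$, for $t\in\ZZ$ and $I\subset V_t$, with $(t,V_t)$ and $(t+1,\varnothing)$ identified.
For $i\in V_t\setminus I$, an edge labeled $i$ joins $(t,I)$ to $(t,I\cup\{i\})$.
Thus the belt is an infinite chain of cubes, in which consecutive cubes share one vertex.

A walk in the belt starting at $(0,\varnothing)$ defines a walk starting at~$Q_0$, which we call a \emph{belt walk}.
At the position $(t,I)$, it visits the quiver~$Q_{t,I}$.
\end{definition}

The two-dimensional faces of the cubes give squares, and the belt with these faces filled in is simply connected.
Therefore \emph{two belt walks ending at the same position are homotopic}.

\section{Distinctness along the belt}
\label{sec:distinct}

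From now on, $(C,T)$ is a counter system, and $f$ is the map from Lemma~\ref{lem:recurrence}.
For $c\in C$, we write $Q_t(c)$ and $Q_{t,I}(c)$ for the quivers attached to the trajectory~\eqref{eq:qt}, and we set
\[
Q(c)=Q_0(c).
\]
In this section, we determine when two of these quivers coincide.

\begin{theorem}
\label{thm:distinct}
Let $I\subsetneq V_t$ and $I'\subsetneq V_{t'}$.
Then $Q_{t,I}(c)=Q_{t',I'}(c')$ if and only if
\[
t\equiv t'\pmod4,\qquad T^tc=T^{t'}c',\qquad I=I'.
\]
\end{theorem}

\begin{proof}
The conditions are sufficient by \eqref{eq:qt} and~\eqref{eq:Qt}.
For necessity, we recover the data from the quiver $Q_{t,I}(c)$.

If $I\ne\varnothing$, then by \eqref{eq:K2} and~\eqref{eq:partial}, there are arrows within $V_{t+1}$ but none within~$V_t$.
If $I=\varnothing$, then neither layer contains arrows, and $V_t$ is the layer for which $\eps_i\eps_jb_{ij}>0$ whenever $i$ is in this layer and $j$ is in the other one.
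So the quiver determines the parity of~$t$.
The signs of the same entries now determine~$I$, by Lemma~\ref{lem:partial}, and mutating at $I$ recovers~$Q_t(c)$.
For the copy of $u$ in~$V_t$, the entry $b_{*u}=2s_t\rho'$ determines~$s_t$, and hence $t\bmod4$.
Finally, the entries $b_{*i}$ for $i\in V_t$ determine the numbers $\ell_\nu(q_t)$, which include the coordinates of~$4T^tc$.
\end{proof}

\begin{corollary}
\label{cor:gamma}
Suppose that the orbit of $c$ is finite. Let $N$ be the least positive multiple of $4$ with $T^Nc=c$.
Let $\gamma$ be the belt walk from $Q(c)$ that mutates successively at all vertices of $V_0,V_1,\dots,V_{N-1}$, using a fixed order in each layer.
Then $\gamma$ is a simple mutation cycle of length $N|V|$.
\end{corollary}

\section{Gradings and a minimum principle}
\label{sec:gradings}

This section provides the tool needed in Section~\ref{sec:paving}. It applies to arbitrary even quivers.

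\begin{definition}[cf.~\cite{Grabowski}]
A \emph{grading} of a quiver $Q$ is an integer vector $v$ with $B(Q)v=0$.
The mutation of $v$ at $k$ is the vector $v'$ that agrees with $v$ away from $k$ and satisfies
\begin{equation}
\label{eq:grading}
v_k+v'_k=\frac12\sum_j|b_{kj}|v_j=\sum_{j:\,b_{kj}>0}|b_{kj}|v_j=\sum_{j:\,b_{kj}<0}|b_{kj}|v_j.
\end{equation}
We say that this mutation \emph{raises} $v$ if $v'_k>v_k$, \emph{lowers} $v$ if $v'_k<v_k$, and is \emph{level} otherwise.
A grading $v$ is \emph{minimal} if $v\ge0$ and no single mutation lowers it.
\end{definition}

The vector $v'$ is a grading of the mutated quiver $(b'_{ij})$. Indeed, the condition in row $k$ is clear, while for $i\ne k$, formulas \eqref{eq:mutation} and~\eqref{eq:grading} give
\[
\sum_jb'_{ij}v'_j=-b_{ik}v_k+b_{ik}(v_k+v'_k)-b_{ik}v'_k=0.
\]
Mutation of graded quivers is an involution. If $i\ne j$ and $b_{ij}=0$, then mutating at $i$ does not affect the value of~$v'_j$.
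So a grading can be transported along any walk, and the result depends only on the homotopy class of the walk.

\begin{proposition}
\label{pr:minimum}
Let $v$ be a minimal grading of an even quiver.
When $v$ is transported along a geodesic walk, no step lowers it.
\end{proposition}

\begin{proof}
We use induction on the length of the walk. Length $1$ is covered by the definition.
Consider a geodesic walk $\pi jk$, with last letters $j\ne k$.
Initial segments of geodesic walks are geodesic. So no step of $\pi j$ lowers the grading, and all gradings along $\pi j$ are nonnegative.
Let $(b_{il})$ and $x$ be the quiver and the grading at the end of~$\pi$.

\emph{Case 1:} $b_{jk}=0$.
Then $\pi kj$ is geodesic, and so is~$\pi k$.
By induction, the last step of $\pi k$ does not lower the grading.
The last step of $\pi jk$ changes the $k$th coordinate by the same amount.

\emph{Case 2:} $|b_{jk}|\ge2$.
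Let $x'_j$ and $x''_k$ be the values produced by the last two steps.
By~\eqref{eq:grading}, we have $x_j+x'_j\ge2x_k$. Together with $x'_j\ge x_j$, this gives $x'_j\ge x_k$.
Applying \eqref{eq:grading} to the last step, we get $x_k+x''_k\ge2x'_j\ge2x_k$. Hence $x''_k\ge x_k$.
\end{proof}

\begin{corollary}
\label{cor:minimum}
Let $v$ be a minimal grading of an even quiver, and let $\tilde v$ be its transport along a walk~$\pi$.
\begin{itemize}
\item[\rm(i)] We have $\tilde v\ge v$ in every coordinate.
\item[\rm(ii)] If $\tilde v$ is also minimal, then $\pi$ is homotopic to a walk all of whose steps are level.
\item[\rm(iii)] If every mutation raises $v$, and $\pi$ is not null-homotopic, then $\sum_i\tilde v_i>\sum_iv_i$.
\end{itemize}
\end{corollary}

\begin{proof}
Replace $\pi$ by a geodesic walk homotopic to it, and apply Proposition~\ref{pr:minimum}. For~(ii), apply the proposition to the reverse walk as well.
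\end{proof}

\section{All mutation cycles, modulo squares}
\label{sec:paving}

In this section, we complete the proof of Theorem~\ref{thm:simulation}.

\begin{theorem}
\label{thm:paving}
Let $c,c'\in C$.
\begin{itemize}
\item[\rm(i)] The quivers $Q(c)$ and $Q(c')$ are mutation equivalent if and only if $c'=T^{4k}c$ for some $k\in\ZZ$.
\item[\rm(ii)] If the orbit of $c$ is infinite, then every closed walk in the mutation graph of $Q(c)$ is null-homotopic.
\item[\rm(iii)] If the orbit of $c$ is finite, then every closed walk at $Q(c)$ is homotopic to a unique power of the cycle $\gamma$ from Corollary~\ref{cor:gamma}. This cycle cannot be paved by shorter mutation cycles.
\end{itemize}
\end{theorem}

The main step is Proposition~\ref{pr:belt}, which relies on the next two lemmas.

\begin{lemma}
\label{lem:standard}
The vector $v^\circ$ that equals $w$ on each layer and $0$ at the vertex $*$ is a grading of~$Q(c)$. Every mutation raises it.
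\end{lemma}

\begin{proof}
We have $B(Q(c))v^\circ=0$ because $\ip w{y_j}=\ip{z(q)}w=0$, see Lemma~\ref{lem:isotropic}.
For a vertex $i\ne*$, the right-hand side of~\eqref{eq:grading} is $\frac12\sum_jY_{ij}w_j$, which exceeds $2w_i$ by~\eqref{eq:K1}.
For the vertex~$*$, it is positive, since $*$ is adjacent to both copies of~$u$.
\end{proof}

\begin{lemma}
\label{lem:leaving}
Let $v\ge0$ be a grading of $Q_{t,I}(c)$ with at most one zero coordinate.
Then every mutation that does not correspond to an edge of the belt at $(t,I)$ raises~$v$.
\end{lemma}

\begin{proof}
Set $\sigma=\sum_{j\in V_{t+1}}\eps_jw_jv_j$.
For $i\in\{u,u'\}$, we have $Y_{ij}=Kw_iw_j$.
By Lemma~\ref{lem:partial} and~\eqref{eq:Qt}, the equations $Bv=0$ in the rows of $u,u'\in V_t$ therefore read
\[
K\rho\,\sigma=2s_t\,\rho'\,v_*,\qquad K\rho'\,\sigma=2s_t\,\rho\,v_*.
\]
Since $\rho^2\ne\rho'^2$, we conclude that $\sigma=v_*=0$.
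All other coordinates of $v$ are then positive.
As $*$ is adjacent to $u\in V_t$, mutation at $*$ raises~$v$.

If $I=\varnothing$ or $I=V_t$, then all other mutations correspond to edges of the belt.
Otherwise, it remains to consider mutation at a vertex $j\in V_{t+1}$.
Using \eqref{eq:partial}, \eqref{eq:K2}, and $\sigma=0$, and summing over $j'\in V_{t+1}$, we obtain
\[
v_j+v'_j\ \ge\ \frac12\sum_{\eps_{j'}=-\eps_j}|b_{jj'}|\,v_{j'}
\ >\ 2\sum_{\eps_{j'}=-\eps_j}w_{j'}v_{j'}
\ =\ 2\sum_{\eps_{j'}=\eps_j}w_{j'}v_{j'}
\ \ge\ 2v_j. \qedhere
\]
\end{proof}

\begin{proposition}
\label{pr:belt}
Let $\pi$ be a walk from $Q(c)$ to a quiver $Q'$ that is isomorphic to some~$Q(c')$, possibly after reversing all arrows.
Then $\pi$ is homotopic to a belt walk.
\end{proposition}

\begin{proof}
Reversing all arrows affects neither gradings nor their mutations.
So by Lemma~\ref{lem:standard}, the quiver $Q'$ has a minimal grading with exactly one zero coordinate.
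Transport this grading to $Q(c)$ along~$\pi^{-1}$, and then further along an arbitrary belt walk~$\eta$. Denote the result by~$v(\eta)$.
By Corollary~\ref{cor:minimum}(i), every $v(\eta)$ is nonnegative and has at most one zero coordinate. Thus Lemma~\ref{lem:leaving} applies to it.

Call a belt walk $\eta$ \emph{optimal} if the sum of the coordinates of $v(\eta)$ is as small as possible.
Optimal walks exist, since these sums are nonnegative integers.
Let $\eta$ be optimal.
A mutation along an edge of the belt cannot lower~$v(\eta)$, and every other mutation raises it.
This has two consequences:
\begin{itemize}
\item the grading $v(\eta)$ is minimal;
\item appending a level step to $\eta$ gives another optimal belt walk.
\end{itemize}
By the first of these, the walk $\eta^{-1}\pi$ carries a minimal grading to a minimal grading.
By Corollary~\ref{cor:minimum}(ii), it is homotopic to a walk $\zeta$ consisting of level steps.
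By the second, applied repeatedly, $\eta\zeta$ is a belt walk. It is homotopic to~$\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paving}]
By Proposition~\ref{pr:belt} and Theorem~\ref{thm:distinct}, any walk from $Q(c)$ to $Q(c')$ is homotopic to a belt walk ending at a position $(t,\varnothing)$ with $4\mid t$ and $T^tc=c'$. Conversely, any such belt walk ends at~$Q(c')$.
This proves~(i).

Now take $c'=c$.
If the orbit is infinite, then $t=0$, so every closed walk at $Q(c)$ is null-homotopic.
Since the mutation graph is connected, (ii) follows.
If the orbit is finite, then $t=kN$ for some $k\in\ZZ$, and the walk is homotopic to~$\gamma^k$.

To finish the proof of~(iii), consider the free product $G=(\ZZ/2)^{V_0}*(\ZZ/2)^{V_1}$, with one generator for each vertex other than~$*$. Let $\|\cdot\|$ be the word length in~$G$.
A walk defines an element of $G$ once the letters $*$ are erased.
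By Lemma~\ref{lem:mod4}, we have $b_{ij}\equiv2\pmod4$ for $i\in V_0$ and $j\in V_1$ in every quiver of the mutation class.
So a homotopy never interchanges letters from different layers, and the element of $G$ is a homotopy invariant.
The cycle $\gamma$ maps to $g=(g_0g_1)^{N/2}$, where $g_0$ and $g_1$ are the products of all generators of the two factors.
By the normal form in a free product, $\|g^k\|=|k|N|V|$. In particular, distinct powers of $\gamma$ are not homotopic.

Let $\xi$ be a closed walk of length $\ell$, based at any quiver of the class, and let $\pi$ be a walk from $Q(c)$ to this quiver.
Then $\pi\xi\pi^{-1}$ is homotopic to some~$\gamma^k$, so $\pi\xi^M\pi^{-1}$ is homotopic to $\gamma^{kM}$ for all $M\ge1$.
Hence
\[
M\,|k|\,N|V|\le M\ell+2\cdot\operatorname{length}(\pi).
\]
Letting $M\to\infty$, we get $|k|N|V|\le\ell$.
Thus every closed walk shorter than $\gamma$ is null-homotopic.
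Since $\gamma$ is not null-homotopic, it cannot be paved by such walks.
\end{proof}

\section{Undecidability}
\label{sec:undecidability}

We now specialize to the counter system from Proposition~\ref{pr:universal}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $Q^{[m]}=Q(c(m))$ and $n=2|V|+1$.
The vectors $q_0$ and $q_{-1}$ are affine functions of~$m$.
By~\eqref{eq:Qt}, so is the matrix $B(Q^{[m]})$, and only the row and column of $*$ depend on~$m$.
By Theorem~\ref{thm:paving} and Corollary~\ref{cor:gamma}, statement (a) holds if the orbit of $c(m)$ is infinite, while (b) holds, with $\lambda(m)=N|V|$, if the orbit is finite.
The two statements are incompatible. By Proposition~\ref{pr:universal}, no algorithm decides between them.

Suppose that $F$ is computable and $\lambda(m)\le F(m)$ for all but finitely many $m$ in case~(b).
After changing finitely many values of~$F$, we may assume that there are no exceptions.
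A finite orbit of $c(m)$ then has at most $F(m)$ elements.
Since $T$ is given by a finite table, we could decide finiteness by applying it $F(m)$ times, a contradiction.
\end{proof}

Let $\overline Q$ be the subquiver of $Q^{[m]}$ on $V_0\sqcup V_1$. It does not depend on~$m$.
It is bipartite, and mutating at all vertices of either layer reverses all its arrows. That is, $\overline Q$ is \emph{recurrent} in the sense of~\cite{GP}.
Mutating at $V_0$ and then at $V_1$ transforms the row $(b_{*j})$ of an additional vertex by a piecewise linear bijection $\varphi$ of~$\ZZ^{n-1}$.
This map is the \emph{tropical $Y$-system} of~$\overline Q$: it is the rule for mutating $Y$-variables, evaluated in a tropical semifield with one generator, see~\cite[Section~2]{FZ4}.

\begin{corollary}
\label{cor:Y}
There is a bipartite recurrent quiver for which no algorithm decides whether a given integer point is periodic under the tropical $Y$-system.
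\end{corollary}

\begin{proof}
The iterate $\varphi^k$ sends the row of $*$ in $Q(c(m))$ to the row of $*$ in $Q_{2k}(c(m))$.
By Theorem~\ref{thm:distinct}, the initial row is periodic if and only if the orbit of $c(m)$ is finite.
\end{proof}

\begin{remark}
One can restate this for the birational $Y$-system of~$\overline Q$.
Give the variables the initial values $\tau^{a_1},\dots,\tau^{a_{n-1}}$ in~$\mathbb Q(\tau)$.
The recurrence is subtraction-free, so the orders of vanishing at $\tau=0$ evolve by~$\varphi$.
An orbit of a bijection of $\ZZ^{n-1}$ is bounded if and only if it is periodic.
Hence no algorithm decides, given the exponents~$a_i$, whether these orders stay bounded.
\end{remark}

\section{Cluster automorphisms}
\label{sec:aut}

Let $\mathcal A(c)$ be the cluster algebra with trivial coefficients and initial quiver~$Q(c)$.
A \emph{cluster automorphism}~\cite{ASS} is an algebra automorphism that sends a cluster to a cluster and commutes with mutations.
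For a connected quiver, it carries the initial seed to a seed whose quiver is isomorphic to the initial one, possibly after reversing all arrows. Conversely, every closed walk at the initial quiver defines a cluster automorphism. See~\cite[Section~2]{ASS}.

\begin{theorem}
\label{thm:aut}
If the orbit of $c$ is infinite, then $\mathcal A(c)$ has finitely many cluster automorphisms.
If the orbit is finite, then the group of cluster automorphisms has an infinite cyclic subgroup of finite index.
\end{theorem}

\begin{proof}
Homotopic walks lead to the same seed, so each position of the belt determines a seed.
By Proposition~\ref{pr:belt}, every cluster automorphism sends the initial seed to one of these.
At most $n!$ automorphisms send it to any given seed, where $n$ is the number of vertices.
Also, only finitely many labeled quivers are isomorphic to $Q(c)$ or to its reverse.
If the orbit is infinite, then each of them occurs at most once along the belt, by Theorem~\ref{thm:distinct}. So the group is finite.

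Suppose that the orbit is finite, and let $\theta$ be the automorphism defined by~$\gamma$.
It sends the seed at $(t,I)$ to the seed at $(t+N,I)$.
Hence every coset of $\langle\theta\rangle$ contains an automorphism sending the initial seed to a position with $0\le t<N$, and the index is finite.
Grade $\mathcal A(c)$ by giving the initial cluster variables the degrees~$v^\circ$.
All cluster variables are homogeneous, and their degrees obey~\eqref{eq:grading}, see~\cite{Grabowski}.
For $k\ne0$, the walk $\gamma^k$ is not null-homotopic.
By Lemma~\ref{lem:standard} and Corollary~\ref{cor:minimum}(iii), the automorphism $\theta^k$ then increases the total degree of the initial cluster.
Thus $\theta$ has infinite order.
\end{proof}

Combining this with Proposition~\ref{pr:universal}, we obtain our last result.

\begin{corollary}
\label{cor:aut}
For the integer $n$ of Theorem~\ref{thm:main}, no algorithm decides whether the cluster algebra of a given $n$-vertex quiver has finitely many cluster automorphisms.
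This remains so for inputs whose group of cluster automorphisms is known to be virtually cyclic.
\end{corollary}

\end{document}
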